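\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\Oh}{\mathcal{O}}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Stress Matrices of $(d+1)$-Lateration Frameworks\\ by Back-Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alfakih, Taheri and Ye showed that a framework of $n$ vertices in general
position in $\Rm^d$, whose graph is a $(d+1)$-lateration graph, has a positive
semidefinite stress matrix of rank $n-d-1$. We give a shorter proof. The
equilibrium equations are solved once, from the last vertex backward, and the
diagonal entries, which they leave free, are chosen to complete a sum of
squares. This takes $\Oh(nd^3)$ arithmetic operations instead of
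$\Oh(n^3+nd^3)$. The result for sensor networks with anchors follows as a
corollary.
\end{abstract}

\section{Introduction}
A \emph{framework} $(G,P)$ in $\Rm^d$, $d\ge 1$, consists of a simple graph $G$
on the vertices $1,\ldots,n$ and a matrix $P=[p_1,\ldots,p_n]$ of points that
affinely span $\Rm^d$. It is \emph{universally rigid} if every placement of the
vertices with the same edge lengths, in any dimension, is congruent to $P$. It
is in \emph{general position} if any $d+1$ of its points are affinely
independent. Equivalently, any $d+1$ columns of the \emph{extended position
matrix}
\[
A=[a_1,\ldots,a_n]=\begin{bmatrix} p_1&\cdots&p_n\\ 1&\cdots&1\end{bmatrix}
\]
form a basis of $\Rm^{d+1}$. A \emph{stress matrix} of $(G,P)$ is a symmetric
$n\times n$ matrix $S$ with
\begin{equation}\label{stress}
AS=\bz \qquad\mbox{and}\qquad S_{ik}=0\ \mbox{ whenever $i\ne k$ and }(i,k)\notin E(G).
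\end{equation}
The first condition, called \emph{equilibrium}, limits the rank of $S$ to
$n-d-1$.

A positive semidefinite (PSD) stress matrix of this rank certifies universal
rigidity, both for generic frameworks \cite{Con99,A10} and for frameworks in
general position \cite{AY}. Gortler and Thurston \cite{GT} proved that every
generic universally rigid framework has such a certificate. In general
position, Alfakih, Taheri and Ye \cite{ATY} constructed one whenever $G$ is a
\emph{$(d+1)$-lateration graph}. This means that the vertices have a numbering,
called a \emph{lateration ordering}, in which
\begin{itemize}
\item the vertices $1,\ldots,d+1$ are pairwise adjacent, and
\item every vertex $k\ge d+2$ has a set $N(k)\subseteq\{1,\ldots,k-1\}$ of
$d+1$ neighbors.
\end{itemize}

The proof in \cite{ATY}, also presented in the survey \cite{A12}, first builds
a basis $L$ of the nullspace of $A$. The matrix $LL^T$ may violate the zero
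pattern in (\ref{stress}), so it is ``purified'' by a sequence of rank-one
updates. Each update clears one column, and may put new unwanted entries in the
columns before it. Ratmanski \cite{Rat} gave a second route, which attaches one
framework to another, cancels the unwanted entries by means of infinitesimal
rigidity, and restores semidefiniteness by an eigenvalue perturbation argument.

In this paper, we avoid creating unwanted entries, so that nothing has to be
corrected. Fill in the columns of the stress matrix from last to first. In
column $k$, symmetry dictates the entries below the diagonal, and the $d+1$
entries indexed by $N(k)$ can restore equilibrium whatever the diagonal entry
is. The diagonal entry is therefore free, and taking it large makes the
trailing principal block positive definite. Each entry is written only once.

Several ingredients come from earlier work. The reverse order, and the use of
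$N(k)$ to restore equilibrium, are from \cite{ATY}. Alfakih and Ye \cite{AY}
used the last $n-d-1$ columns of a given stress matrix as a sparse basis of the
nullspace of $A$; we go in the opposite direction. Connelly, Gortler and Theran
\cite[Section 4.4]{CGT} recover the stress on a $(d+1)$-clique from the stress
on the other edges, as our last step does. Proving definiteness from terms in
two variables is the standard device of scaled diagonal dominance (see
\cite{BCPT}). Our contribution is to use the free diagonal in place of
purification.

\section{Main Result}
The following is the main theorem of \cite{ATY}, with a smaller operation
count.

\begin{thm}\label{main}
Let $G$ be a $(d+1)$-lateration graph on $n\ge d+1$ vertices, and let $(G,P)$
be in general position in $\Rm^d$. Then $(G,P)$ has a PSD stress matrix of rank
$n-d-1$. Given $P$ and a lateration ordering, such a matrix can be computed
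exactly in strongly polynomial time, with $\Oh(nd^3)$ arithmetic operations.
\end{thm}

The output is the list of nonzero entries. Writing out the zeros as well adds
$\Oh(n^2)$ steps, which stays within the bound $\Oh(n^3+nd^3)$ of \cite{ATY}.

In \cite{ATY}, strong polynomiality is established as a count of arithmetic
operations. Section \ref{back} is a complete proof of the theorem in that
sense. The definition in \cite{GLS} also asks that, on rational input, all
numbers computed have polynomial length. This is not addressed in \cite{ATY},
and we supply it in Section \ref{length} by changing one line of the algorithm.

\subsection{A Back-Substitution Algorithm}\label{back}
Let $1,\ldots,n$ be the lateration ordering, and put $r=n-d-1$ and
$J=\{d+2,\ldots,n\}$. If $r=0$ the zero matrix will do, so assume $r\ge1$. We
construct an $n\times r$ matrix $X=(x_{ik})$, with columns indexed by $k\in J$,
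which will form the last $r$ columns of the stress matrix. For
$k=n,n-1,\ldots,d+2$, fill in column $k$ as follows.
\begin{itemize}
\item[(a)] \emph{Below the diagonal}, copy $x_{jk}=x_{kj}$ for $j>k$.
\item[(b)] \emph{On the diagonal}, set $x_{kk}=k+\sum_{j>k}x_{jk}^2$.
\item[(c)] \emph{Above the diagonal}, set $x_{ik}=0$ for $i\notin N(k)$, and
obtain the other entries from
\begin{equation}\label{solve}
\sum_{i\in N(k)}x_{ik}a_i=-\sum_{j\ge k}x_{jk}a_j .
\end{equation}
\end{itemize}
By general position, (\ref{solve}) has a unique solution. Let $T$ consist of
the last $r$ rows of $X$. Then $T$ is symmetric by (a), and $AX=\bz$ by (c).

\begin{lem}\label{pd}
The matrix $T$ is positive definite.
\end{lem}
\begin{proof}
Let all indices range over $J$. Each $j$ has $j-d-2$ predecessors in $J$, so
by (b),
\[
y^TTy=\sum_{k<j}(x_{jk}y_k+y_j)^2+(d+2)\sum_j y_j^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
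Put
\[
S=XT^{-1}X^T .
\]
This matrix is PSD of rank $r$, since $T$ is positive definite and is a
submatrix of $X$. Also $AS=\bz$, since $AX=\bz$. The last $r$ columns of $S$
are $XT^{-1}T=X$. If $i<k$ are not adjacent, then $k\in J$, because the first
$d+1$ vertices form a clique. Hence $S_{ik}=x_{ik}=0$ by (c), and $S$ is a
stress matrix.

For the count, $X$ has $\Oh(rd)$ nonzero entries. So the sums in (b) and (c)
cost $\Oh(rd^2)$ operations in all, and the $r$ systems (\ref{solve}) cost
$\Oh(rd^3)$. Only the leading $(d+1)\times(d+1)$ block $W$ of $S$ remains to be
found. Let $U$ consist of the first $d+1$ rows of $X$, and write $A=[B\ \ C]$
with $B$ square. Then $AS=\bz$ gives $W=-B^{-1}CU^T$, which costs
$\Oh(rd^2+d^3)$. The total is $\Oh(rd^3)$. The lengths of the numbers are
treated in Proposition \ref{bits} below.
\end{proof}

Nothing above requires $N(k)$ to contain all the earlier neighbors of $k$, so
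we also recover the following extension from \cite{ATY}.

\begin{cor}\label{span}
Theorem \ref{main} holds for every graph with a spanning $(d+1)$-lateration
subgraph.
\end{cor}

\subsection{Keeping the Numbers Short}\label{length}
Rule (b), like the update in \cite{ATY}, squares earlier entries, which can
double their length at each step. But (b) was used only to make $T$ positive
definite, and a rule without squares does this too. Let $B_k$ be the matrix
with columns $a_i$, $i\in N(k)$, let $\|\cdot\|_1$ denote the largest absolute
column sum, and put $c=\|A\|_1\max_k\|B_k^{-1}\|_1\ge1$. Replace (b) by
\begin{itemize}
\item[(b$'$)] $x_{kk}=1+(4c+1)\beta_k$, where $\beta_k=\sum_{j>k}|x_{jk}|$.
\end{itemize}

\begin{prop}\label{bits}
With rule {\rm(b$'$)}, the matrix $T$ is positive definite and the algorithm
takes $\Oh(rd^3)$ operations. If $P$ is rational, every number computed has
length polynomial in the length of the input.
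\end{prop}
\begin{proof}
By (\ref{solve}),
\begin{equation}\label{alpha}
\alpha_k:=\sum_{i<k}|x_{ik}|\le c\,(x_{kk}+\beta_k).
\end{equation}
For $i<k$ in $J$ we have $2|y_iy_k|\le 2c\,y_i^2+y_k^2/(2c)$. Hence, by
(\ref{alpha}) and (b$'$),
\[
y^TTy\ \ge\ \sum_{k\in J}\Bigl(x_{kk}-2c\beta_k-\frac{\alpha_k}{2c}\Bigr)y_k^2
\ \ge\ \frac12\sum_{k\in J}y_k^2 .
\]

Gaussian elimination finds each $B_k^{-1}$ in $\Oh(d^3)$ operations, with
numbers of polynomial length \cite{Edm,GLS}. So the count is unchanged. Let $q$
be the product of the denominators of $c$ and of the entries of $A$ and all the
$B_k^{-1}$. Both $c$ and $q$ have polynomial length. Suppose that the entries
written before column $k$ are integer multiples of $1/D$, of absolute value at
most $M$, where $M\ge1$. By (b$'$) and (\ref{solve}), the entries of column $k$
are multiples of $1/(q^3D)$. Since $x_{kk}+\beta_k\le7cnM$, they are at most
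$7c^2nM$ in absolute value by (\ref{alpha}). By induction, the entries of $X$
are multiples of $q^{-3n}$ bounded by $(7c^2n)^n$, so they have polynomial
length. The remaining numbers, including the entries of $W$ (note that
$B=B_{d+2}$), are sums of polynomially many products of at most three numbers
of polynomial length.
\end{proof}

\section{Lateration Graphs with Anchors}
A \emph{sensor network} has $m\ge d+1$ anchors at
$\bar P=[\bar p_1,\ldots,\bar p_m]$ and $n\ge1$ sensors at $P=[p_1,\ldots,p_n]$.
Its graph $G$ has a set $N_x$ of sensor--sensor edges and a set $N_a$ of
anchor--sensor edges, and we may regard the anchors as pairwise adjacent. The
dual matrices of its semidefinite relaxation \cite{SY,ATY} have the form
\begin{equation}\label{dual}
\begin{split}
\hat S=\begin{pmatrix}V&\bz\\ \bz&\bz\end{pmatrix}
&+\sum_{(i,j)\in N_x}w_{ij}(\bz;e_i-e_j)(\bz;e_i-e_j)^T\\
&+\sum_{(k,j)\in N_a}\bar w_{kj}(-\bar p_k;e_j)(-\bar p_k;e_j)^T,
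\end{split}
\end{equation}
where $V$ is any symmetric $d\times d$ matrix, $e_j$ is the $j$th unit vector,
and a semicolon stacks two vectors. The network is \emph{strongly localizable}
if some PSD matrix of this form has rank $n$ and satisfies
$[I_d\ \ P]\hat S=\bz$. Such a matrix is dual optimal by complementary
slackness. The next result is proved in \cite{ATY} by a second purification
argument. It can instead be read off from Theorem \ref{main}.

\begin{cor}\label{anchor}
If $G$ has a spanning $(d+1)$-lateration subgraph and $[\bar P\ \ P]$ is in
general position, then the network is strongly localizable. Given the positions
and a lateration ordering, $\hat S$ can be computed in strongly polynomial time
with $\Oh((m+n-d-1)d^3)$ operations. For $d+1$ anchors this is $\Oh(nd^3)$.
\end{cor}
\begin{proof}
Let $S$ be the stress matrix of $(G,[\bar P\ \ P])$ given by Corollary
\ref{span}, with the anchors listed first, and put
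\[
\hat S=QSQ^T,\qquad Q=\begin{pmatrix}\bar P&\bz\\ \bz&I_n\end{pmatrix}.
\]
The rows of $S$ sum to zero, so $S$ is a linear combination of the matrices
$(e_u-e_v)(e_u-e_v)^T$ over the edges $(u,v)$ of $G$. Under $Q$, the edges in
$N_x$ and $N_a$ give the two sums in (\ref{dual}), and the edges between anchors
give $V$. The matrix $\hat S$ is PSD, and
$[I_d\ \ P]\hat S=[\bar P\ \ P]SQ^T=\bz$, so its rank is at most $n$.

The nullspace of $S$ consists of the vectors of values of affine functions at
the $m+n$ points. An affine function that vanishes at the anchors is zero.
Hence the sensor block of $S$ is positive definite. It is also a block of
$\hat S$, which therefore has rank $n$. Finally, with $r=m+n-d-1$, the matrix
$S$ costs $\Oh(rd^3)$ operations and has $\Oh(rd+d^2)$ nonzero entries, so
forming $\hat S$ costs a further $\Oh(rd^2+d^3)$.
\end{proof}

\section{Example}
Take $d=1$ and $P=[0,1,2,3,4]$, with $N(3)=N(4)=\{1,2\}$ and $N(5)=\{3,4\}$.
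The two neighbors of vertex $5$ are not adjacent, which is the situation that
calls for purification in \cite{ATY}. Rule (b) gives $x_{55}=5$, and
(\ref{solve}) gives $x_{35}=5$ and $x_{45}=-10$. Next, $x_{44}=4+10^2$ and
$x_{33}=3+5^2$. Solving (\ref{solve}) in these two columns and adding the block
$W$, we get
\[
S=\left(\begin{array}{rr|rrr}
399&-620&43&178&0\\
-620&968&-76&-272&0\\ \hline
43&-76&28&0&5\\
178&-272&0&104&-10\\
0&0&5&-10&5
\end{array}\right).
\]
The lower right block is $T$, and
\[
y^TTy=y_4^2+(5y_3+y_5)^2+(-10y_4+y_5)^2+3(y_3^2+y_4^2+y_5^2).
\]
Thus $S$ is a PSD stress matrix of rank $3$.

\end{document}
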